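\documentclass{amsart}
\usepackage{amssymb}

\title{Self-duality of the linearized pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbf Z}
\newcommand{\B}{\mathcal B}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sh}{\mathrm{Sh}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
The depth-graded form of Drinfel'd's pentagon equation is shown to be
invariant under Ecalle's swap, the involution which exchanges the two
linearized shuffle relations. This holds in every depth and with
coefficients in any abelian group. It follows that the equation is
equivalent to an explicit family of identities on the side of nested
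sums, and that the finite Fourier transform acts on the diagonal
solutions of Enriquez's mixed pentagon equation. The equation is also
shown to imply every depth-graded functional equation of multiple
polylogarithms whose terms are indexed by lattice bases with a vector in
common.
\end{abstract}
\maketitle

\tableofcontents
\setcounter{section}{-1}
\section{Introduction}
The linearized double shuffle relations have a symmetry which exchanges
sums and integrals. We prove that the linearized pentagon equation has the
same symmetry. The question belongs to the problem of whether the double
shuffle relations imply the pentagon equation. We do not settle that
problem, in either its full or its linearized form. What is settled here,
in all depths, is the question of symmetry.

Let $k$ be a field of characteristic $0$. The {\it pentagon equation}
\cite{Dr} for a Lie polynomial $\psi(X_0,X_1)$ is the equality
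$$
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})
=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23})
$$
in the infinitesimal braid Lie algebra $\mathfrak t_4$. Its solutions of
weight at least $3$ form the Lie algebra $\mathfrak{grt}_1$, which is now
known to be free on one generator in each odd weight $\geqslant3$
\cite{O,W}. Its filtration by the {\it depth}, the degree in $X_1$, is much
less well understood \cite{B}. The term of lowest depth of a solution
satisfies the {\it linearized pentagon equation}
\begin{equation}\label{LP}
\psi(A_2,t_{23}+t_{24})+\psi(A_3,t_{34})
=\psi(A_2+A_3,t_{24}+t_{34})+\psi(A_2,t_{23})
\end{equation}
in the depth-graded Lie algebra of $\mathfrak t_4$, where $A_i$ is the
class of $t_{1i}$ (see \S\ref{relations}).

A Lie polynomial of depth $n\geqslant1$ is uniquely written as
$\psi=\sum c_{m_1\dots m_n}(\ad_{X_0}^{m_1}X_1)\cdots(\ad_{X_0}^{m_n}X_1)$.
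It has two generating polynomials
\begin{equation}\label{fg}
f(u)=\sum c_{m_1\dots m_n}u_1^{m_1}\cdots u_n^{m_n},\qquad
g(s)=f(s_n-s_{n-1},\dots,s_2-s_1,s_1).
\end{equation}
The coefficient of $s_1^{m_1}\cdots s_n^{m_n}$ in $g$ is that of
$X_0^{m_n}X_1\cdots X_0^{m_1}X_1$ in $\psi$, so $g$ is the generating series
attached to nested sums. The {\it linearized double shuffle relations}
\cite{G,IKZ,B} say that $f$ and $g$ are both {\it alternal}, which means
that their sums over non-trivial shuffles of the variables vanish. The
passage from $f$ to $g$ is Ecalle's {\it swap} \cite{Ec,S}.

Furusho \cite{F11} proved that the pentagon equation implies the double
shuffle relations of Racinet \cite{R}, and this was extended to moulds in
\cite{FHK}. The converse is conjectured. One is thus led to ask whether the
pentagon equation, which comes from integrals alone, is also preserved by
the swap. To make sense of this we regard $f$ and $g$ as functions on the
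ordered bases of a lattice and of its dual lattice. Such functions are
called {\it moulds} below.

\begin{thm}\label{main}
A mould of any depth, with values in any abelian group, satisfies the
linearized pentagon equation \eqref{P} if and only if its swap does.
\end{thm}

The equation \eqref{P} involves explicit integers $c(\epsilon,\gamma)$,
defined by \eqref{c} for $\epsilon\in\{0,1\}^n$ and $\gamma\in GL_n(\Z)$.

\begin{cor}\label{series}
A Lie polynomial $\psi$ of depth $n$ satisfies \eqref{LP} if and only if
\begin{equation}\label{tree}
g(s)=\sum_\gamma c(\epsilon,\gamma)\,g(\gamma^{-1}s)
\qquad\text{for all }\epsilon\in\{0,1\}^n,\ \epsilon\neq0.
\end{equation}
\end{cor}

For instance, the identity for $\epsilon=(1,0,1)$ is
\begin{align*}
g(s_1,s_2,s_3)={}&g(s_1-s_2,s_1,s_3)+g(s_1-s_2,s_3-s_2,s_3)
+g(s_3-s_2,s_1-s_2,s_1)\\
&-g(s_1,s_3-s_2,s_3)-g(s_3-s_2,s_1,s_3).
\end{align*}
The alternality of $g$, which is the linearized form of the theorem of
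\cite{F11}, is obtained by adding up the identities \eqref{tree} over
shuffles (lemma \ref{alternal}). The corollary says that the pentagon
equation gives each of them separately, and that together they give it back.

The next corollary concerns Enriquez's {\it mixed pentagon equation} of
level $N$ \cite{En}, without any linearization. Its unknowns are a Lie
polynomial of level one and a Lie polynomial $\psi$ in letters $A$ and
$B(a)$ ($a\in\Z/N$). We call a solution {\it diagonal} if the first unknown
is $0$ and $\psi$ does not involve $A$. Suppose that $k$ contains a
primitive $N$-th root of unity $\zeta$.

\begin{cor}\label{fourier}
If $\psi=\sum\psi(a_1,\dots,a_n)B(a_1)\cdots B(a_n)$ is a diagonal solution
of the mixed pentagon equation, then so is the polynomial with coefficients
$$
\widehat\psi(b_1,\dots,b_n)=\sum_{a\in(\Z/N)^n}\psi(a_1,\dots,a_n)\,
\zeta^{a_1b_n+(a_2-a_1)b_{n-1}+\cdots+(a_n-a_{n-1})b_1}.
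$$
\end{cor}

To a basis $v=(v_1,\dots,v_n)$ of a lattice is attached a multiple
logarithm on the corresponding torus, and an element $I(v)$ of a bar
construction (\S\ref{bar}). We call an integral combination $r$ of bases a
{\it functional equation} if $I(r)$ is a combination of shuffle products.
An {\it alternating sum} of $v$ is a vector
$v_{i_1}-v_{i_2}+v_{i_3}-\cdots\pm v_{i_l}$ with $l\geqslant1$ and
$i_1>i_2>\cdots>i_l$. Our second theorem is the following.

\begin{thm}\label{complete}
Let $r$ be a functional equation. Suppose that some vector is an
alternating sum of every basis occurring in $r$, for example that all these
bases contain a common vector. Then every solution of the linearized
pentagon equation \eqref{P} vanishes on $r$.
\end{thm}

We do not know whether the hypothesis on $r$ can be removed.

Several ingredients have appeared before. Identities in a bar construction
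are evaluated on solutions of the pentagon equation in \cite{F11}. The
recursion defining $I(v)$ is Goncharov's differential equation \cite{G05},
and the use of $GL_n(\Z)$ goes back to \cite{G}. Lemma \ref{selfdual} is a
form of the compatibility of the swap with Ecalle's bracket \cite{Ec,S},
and of the duality found in the Steinberg module by Charlton, Radchenko and
Rudenko \cite{CRR}. Our operator $p_h$ is an integral version of the
decomposition operator of Kupers, Rudenko and Sierra \cite{KRS}. The form
\eqref{Pbar} of the pentagon equation is a depth-graded analogue of the
confluence relations \cite{HS,F22}, and lemma \ref{alternal} is an analogue
of a result of Aoki \cite{A}. We prove all of these in the form that we
need. The duality of \cite{CRR} shows that the swap of a pentagon relation
is a functional equation. The new point is that it follows from the
pentagon relations themselves. The reason is lemma \ref{common}: all terms
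of a pentagon relation have an alternating sum in common.

In \S\ref{relations} we write the pentagon equation in terms of moulds, and
in \S\ref{bar} in terms of the bar construction. Theorem \ref{main} is
proved in \S\ref{proof} from four lemmas, whose proofs occupy
\S\ref{auxiliary}. Theorem \ref{complete} and the corollaries are deduced
in \S\ref{rest}.

\section{Linearized pentagon equation and swap}\label{relations}
Let $\Gamma$ be an abelian group. Consider the free associative ring on
letters $z_0(a)$ and $z_1(a)$ ($a\in\Gamma$). For $b\in\Gamma$ define a
derivation $d_b$ and an operator $S(b)$ by
\begin{gather*}
d_b\,z_0(a)=[z_0(a),z_1(a+b)],\qquad d_b\,z_1(a)=[z_1(a),z_0(a-b)],\\
S(b)w=z_1(b)w+d_b(w).
\end{gather*}
For $\epsilon\in\{0,1\}^n$ and $a\in\Gamma^n$ put
$z_\epsilon(a)=z_{\epsilon_1}(a_1)\cdots z_{\epsilon_n}(a_n)$. Matrices act
on $n$-tuples as on column vectors. There are unique integers
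$c(\epsilon,\gamma)$, almost all zero, such that
\begin{equation}\label{c}
S(b_1)\cdots S(b_n)1=\sum_{\epsilon\neq0}\ \sum_{\gamma\in GL_n(\Z)}
c(\epsilon,\gamma)\,z_\epsilon(\gamma b)
\end{equation}
for all $\Gamma$ and $b\in\Gamma^n$. Indeed it is enough to take for $b$ a
basis of $\Z^n$. Each $S(b_i)$ inserts one letter, whose label is $b_i$ or
differs from an earlier label by $\pm b_i$, so the final labels form a
basis. The linear form which is $1$ on all $b_i$ takes the value $j$ on the
label of each letter $z_j$. Hence
\begin{equation}\label{support}
c(\epsilon,\gamma)\neq0\quad\text{implies}\quad\gamma(1,\dots,1)=\epsilon.
\end{equation}

Let $\Lambda$ be a free abelian group of rank $n\geqslant1$, let $\Lambda^*$
be its dual and let $\B(\Lambda)$ be the set of its ordered bases. The dual
basis of $v\in\B(\Lambda)$ is denoted by $v^*$. A {\it mould} of depth $n$
is a map $\Psi$ from $\B(\Lambda)$ to an abelian group. We extend it
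linearly to $\Z[\B(\Lambda)]$. The {\it linearized pentagon equation} for
$\Psi$ is
\begin{equation}\label{P}
\Psi(v)=\sum_\gamma c(\epsilon,\gamma)\,\Psi(\gamma^{-1}v)
\qquad(v\in\B(\Lambda),\ \epsilon\in\{0,1\}^n,\ \epsilon\neq0).
\end{equation}

For $v\in\B(\Lambda)$ define $v^\vee=(s_1,\dots,s_n)\in\B(\Lambda^*)$ by
$$
s_i(v_j)=\begin{cases}1&\text{if }i+j>n,\\0&\text{otherwise.}\end{cases}
$$
This condition is symmetric, so $v^{\vee\vee}=v$. With $v_0=0$ and $s_0=0$
we have
\begin{equation}\label{dual}
(v_1-v_0,\dots,v_n-v_{n-1})^*=(s_n,\dots,s_1),\qquad
v^*=(s_n-s_{n-1},\dots,s_1-s_0).
\end{equation}
The {\it swap} of $\Psi$ is the mould $\Psi^\vee$ on $\B(\Lambda^*)$ given by
$\Psi^\vee(v^\vee)=\Psi(v)$.

We now compare \eqref{P} with the equations in the introduction. Let
$\mathfrak t$ be the Lie algebra over $k$ with generators $A_i$ and
$t_{ij}=t_{ji}$ and relations
$$
[A_i,A_j]=[A_i+A_j,t_{ij}]=[A_l,t_{ij}]=[t_{ij},t_{il}+t_{jl}]=0
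\qquad(\{i,j,l\}=\{2,3,4\}).
$$
The equation \eqref{LP} is taken in $\mathfrak t$. The relations which
involve the index $2$ prescribe three derivations $A_3$, $A_4$, $t_{34}$ of
the free Lie algebra on $A_2,t_{23},t_{24}$. The remaining relations say
that $A_3+A_4$ commutes with $A_3$ and $t_{34}$. They hold for the
derivations, since $A_3+A_4$ acts as $-\ad A_2$ and all three kill $A_2$.
Thus $\mathfrak t$ is a semidirect product, in which $A_2,t_{23},t_{24}$
generate a free Lie algebra. In particular $\mathfrak t$ has the same
Hilbert series as $\mathfrak t_4$. It is therefore the graded Lie algebra
of $\mathfrak t_4$ for the filtration in which the $t_{1i}$ have depth $0$
and the other generators have depth $1$.

\begin{prop}\label{compare}
\begin{enumerate}
\item A Lie polynomial $\psi$ of depth $n$ satisfies \eqref{LP} if and only
if the mould $\Psi(v)=f(v^*)$, with values in the symmetric algebra of
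$\Lambda^*\otimes k$, satisfies \eqref{P}.
\item A Lie polynomial $\psi=\sum\psi(a)B(a_1)\cdots B(a_n)$ is a diagonal
solution of the mixed pentagon equation if and only if the mould
$\Psi(v)=\bigl(\chi\mapsto\psi(\chi(v))\bigr)$, with values in the space of
functions on $\Hom(\Lambda,\Z/N)$, satisfies \eqref{P}.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with (2). Enriquez's Lie algebra $\mathfrak t_{4,N}$ contains
elements $t(a)^{ij}=t(-a)^{ji}$ with
$[t(a)^{ij},t(a+b)^{il}+t(b)^{jl}]=0$ for $\{i,j,l\}=\{2,3,4\}$, and the
elements $z_0(a)=t(a)^{23}$, $z_1(a)=t(a)^{24}$ freely generate a Lie
subalgebra \cite{En}. Put $\tau(b)=t(b)^{34}$. The relations say that
$\ad\tau(b)$ acts on this subalgebra as $d_b$. The equation for a diagonal
solution reads
\begin{equation}\label{mixed}
\psi(z_0+z_1)-\psi(z_0)=\psi(z_1+\tau)-\psi(\tau).
\end{equation}
Compute the right hand side in the semidirect product of the free Lie
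algebra on the $z_j(a)$ with the free Lie algebra on the $\tau(b)$. It lies
in the first factor. So it is found by moving all $\tau(b)$ to the right in
the enveloping algebra and dropping the terms which still contain one. The
result is $\psi(S)1$. By \eqref{c} the coefficient of $z_\epsilon(a)$ in
\eqref{mixed} gives $\psi(a)=\sum_\gamma c(\epsilon,\gamma)\psi(\gamma^{-1}a)$
for $\epsilon\neq0$, and nothing for $\epsilon=0$. This is \eqref{P}.

For (1) let $a,b$ be formal variables and put
$$
z_0(a)=e^{a\ad A_2}t_{23},\qquad z_1(a)=e^{a\ad A_2}t_{24},\qquad
\tau(b)=e^{b\ad A_3}t_{34}.
$$
Applying the automorphisms $e^{\alpha\ad A_2+\beta\ad A_3}$ to
$[t_{34},t_{23}]=[t_{23},t_{24}]$ and $[t_{34},t_{24}]=[t_{24},t_{23}]$, we
see again that $\ad\tau(b)$ acts as $d_b$. The Taylor coefficients of
$z_0(a)$ and $z_1(a)$ freely generate a Lie algebra by Lazard elimination.
Also $e^{b\ad(A_2+A_3)}(t_{24}+t_{34})=z_1(b)+\tau(b)$. The argument above
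turns \eqref{LP} into
$$
\sum_{\epsilon\neq0}f(\partial_a)z_\epsilon(a)\big|_{a=0}
=\sum_{\epsilon,\gamma}c(\epsilon,\gamma)\,
f(\partial_b)z_\epsilon(\gamma b)\big|_{b=0}.
$$
This says $f(u)=\sum_\gamma c(\epsilon,\gamma)f({}^t\gamma u)$ for all
$\epsilon\neq0$. It is \eqref{P}, because
$(\gamma^{-1}v)^*={}^t\gamma\,v^*$.
\end{proof}

\section{Bar constructions}\label{bar}
We consider words $[e_1|\cdots|e_m]$ whose letters are non-zero vectors of
$\Lambda$, each taken up to sign. Let $V(\Lambda)$ be the free abelian group
on the words $[e]=[e_1|\cdots|e_n]$ with $e\in\B(\Lambda)$. Let
$\Sh(\Lambda)$ be the subgroup generated by the shuffle products of
$[e_1|\cdots|e_p]$ and $[e_{p+1}|\cdots|e_n]$ for $0<p<n$. The map
$$
\delta:V(\Lambda)\to V(\Lambda^*),\qquad[e]\mapsto[e^*]
$$
is an isomorphism. It commutes with permutations of the letters, so it
sends $\Sh(\Lambda)$ onto $\Sh(\Lambda^*)$.

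For linearly independent vectors $v=(v_1,\dots,v_m)$ let $v^{(i)}$ be the
sequence with $v_i$ omitted. Put $v_0=0$. Starting from the empty word for
$m=0$, define
\begin{equation}\label{I}
I(v)=\sum_{i=1}^m[\,v_i-v_{i-1}\,|\,I(v^{(i)})\,]
-\sum_{i=1}^{m-1}[\,v_{i+1}-v_i\,|\,I(v^{(i)})\,].
\end{equation}
By induction each word in $I(v)$ is a basis of the group generated by $v$.
We obtain a linear map $I:\Z[\B(\Lambda)]\to V(\Lambda)$. An element $r$ is a
{\it functional equation} if $I(r)\in\Sh(\Lambda)$.

\begin{rem}
Write $x^e$ for the character of the torus $\Hom(\Lambda,\mathbf G_m)$ given
by $e$, and read the letter $e$ as $d\log(1-x^e)$ modulo invariant forms.
Then \eqref{I} is, up to sign, the differential equation \cite{G05} of the
iterated integral from $1$ to $0$ with poles at $x^{v_1},\dots,x^{v_n}$. This
explains the terminology and is not used in the proofs.
\end{rem}

Let $h\in\Lambda^*$ be non-zero. We call $v\in\B(\Lambda)$ an {\it
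$h$-basis} if $h(v_i)\in\{0,1\}$ for all $i$. Define
$p_h:V(\Lambda)\to\Z[\B(\Lambda)]$ by
$$
p_h[e_1|\cdots|e_n]=\begin{cases}
\bigl(h(e_1)e_1,\dots,h(e_n)e_n\bigr)&\text{if }h(e_i)=\pm1\text{ for all }i,\\
0&\text{otherwise.}
\end{cases}
$$

Let $R$ be the free associative ring on letters $y_p$ ($p\in\Lambda$), and
write $y_v=y_{v_1}\cdots y_{v_m}$ for a sequence $v$. For $e\neq0$ define a
derivation $D_e$ and an operator $T_e=T_{-e}$ by
$$
D_e(y_p)=[y_p,\,y_{p+e}+y_{p-e}],\qquad T_ew=(y_e+y_{-e})w+D_e(w).
$$
The operator $T_e$ can produce $y_v$ only from a word $y_{v^{(i)}}$. It does
so with sign $+$ if $v_i-v_{i-1}=\pm e$, and with sign $-$ if $i<m$ and
$v_{i+1}-v_i=\pm e$. Comparing with \eqref{I} we get by induction
\begin{equation}\label{coef}
\text{coefficient of }[e_1|\cdots|e_m]\text{ in }I(v)
=\text{coefficient of }y_v\text{ in }T_{e_1}\cdots T_{e_m}1.
\end{equation}

We call $h(p)$ the {\it level} of $y_p$. Let $R_h$ be the quotient of $R$ by
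the letters of level other than $0$ and $1$. The operators $T_e$ only insert
letters, so they act on $R_h$. There $T_e=0$ if $|h(e)|\geqslant2$. If
$h(e)=1$, then $T_e$ becomes $S(e)$ when we write $y_p=z_{h(p)}(p)$.

Let $v$ be an $h$-basis and $\epsilon=h(v)$. By \eqref{coef}, \eqref{c} and
\eqref{support},
\begin{equation}\label{pI}
p_hI(v)=\sum_{h(e_1)=\cdots=h(e_n)=1}
(\text{coefficient of }y_v\text{ in }T_{e_1}\cdots T_{e_n}1)\cdot(e)
=\sum_\gamma c(\epsilon,\gamma)\,(\gamma^{-1}v).
\end{equation}
Therefore the equation \eqref{P} is the same as
\begin{equation}\label{Pbar}
\Psi(v)=\Psi\bigl(p_hI(v)\bigr)
\qquad\text{for all }h\neq0\text{ and all $h$-bases }v.
\end{equation}

\begin{eg}
We have $I(v_1,v_2)=[v_1|v_2]+[v_2-v_1|v_1]-[v_2-v_1|v_2]$. The equation
\eqref{Pbar} is trivial for $\epsilon=(1,1)$. For $\epsilon=(1,0)$ and
$(0,1)$ it gives
$\Psi(v_1,v_2)=\Psi(v_1-v_2,v_1)=-\Psi(v_2-v_1,v_2)$.
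One more step of \eqref{I} gives the identity displayed after corollary
\ref{series}.
\end{eg}

\section{Proof of theorem \ref{main}}\label{proof}
We first show that a solution may be evaluated on a functional equation
whose terms are adapted to a single linear form.

\begin{prop}\label{local}
Let $\Psi$ satisfy \eqref{Pbar} and let $h\neq0$. If a functional equation
$r$ is a combination of $h$-bases, then $\Psi(r)=0$.
\end{prop}

\begin{proof}
By \eqref{Pbar}, $\Psi(r)=\Psi(p_hI(r))$. The map $p_h$ sends a shuffle
product either to zero or to the sum of the shuffles of two parts of a
basis. By lemma \ref{alternal} the mould $\Psi$ vanishes on such sums. Since
$I(r)\in\Sh(\Lambda)$, we get $\Psi(r)=0$.
\end{proof}

Suppose now that $\Psi$ satisfies \eqref{Pbar} on $\B(\Lambda)$. Let
$z\in\Lambda$ be non-zero, regarded as a linear form on $\Lambda^*$, and let
$s$ be a $z$-basis of $\Lambda^*$. Put
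$$
r=(s)-p_zI(s)\in\Z[\B(\Lambda^*)].
$$
We have to prove $\Psi^\vee(r)=0$, that is, $\Psi(r^\vee)=0$.

By lemma \ref{functional} for $\Lambda^*$ we have $I(r)\in\Sh(\Lambda^*)$.
By lemma \ref{selfdual},
$$
I(r^\vee)=\delta I(r)\in\Sh(\Lambda).
$$
So $r^\vee$ is a functional equation. Take $h=s_1\in\Lambda^*$. It is an
alternating sum of $s$. By lemma \ref{common}(1) it is also an alternating
sum of every basis occurring in $p_zI(s)$. Hence by lemma \ref{common}(2)
the element $r^\vee$ is a combination of $h$-bases. Proposition \ref{local}
gives $\Psi(r^\vee)=0$.

Thus $\Psi^\vee$ satisfies \eqref{Pbar}. The converse follows from
$\Psi^{\vee\vee}=\Psi$, and theorem \ref{main} is proved.
\qed

\section{Auxiliary lemmas}\label{auxiliary}
This section supplies the four lemmas quoted in \S\ref{proof}.

\begin{lem}\label{alternal}
A solution $\Psi$ of \eqref{Pbar} is alternal: for $v\in\B(\Lambda)$ and
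$0<p<n$ we have $\sum_w\Psi(w)=0$, where $w$ runs over the shuffles of
$(v_1,\dots,v_p)$ and $(v_{p+1},\dots,v_n)$.
\end{lem}

\begin{proof}
Let $h$ be $0$ on $v_1,\dots,v_p$ and $1$ on $v_{p+1},\dots,v_n$. All $w$ are
$h$-bases, so it is enough to show $\sum_wp_hI(w)=0$. Let $J\subset R_h$ be
the ideal generated by the commutators of a letter of level $0$ with a
letter of level $1$. Then $R_h/J$ is the tensor product of the free rings on
the two kinds of letters. By \eqref{pI} the coefficient of a basis $e$ with
all $h(e_i)=1$ in $\sum_wp_hI(w)$ is the coefficient of
$y_{v_1}\cdots y_{v_p}\otimes y_{v_{p+1}}\cdots y_{v_n}$ in the class of
$T_{e_1}\cdots T_{e_n}1$. Each $D_{e_i}$ maps $R_h$ into $J$, so this class
is $1\otimes y_{e_1}\cdots y_{e_n}$. Since $p>0$, the coefficient is zero.
\end{proof}

\begin{lem}\label{functional}
If $v$ is an $h$-basis, then $(v)-p_hI(v)$ is a functional equation.
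\end{lem}

\begin{proof}
We first prove the following identity of operators on $R_h$:
\begin{equation}\label{braid}
[T_a,T_e]=[T_e,\,T_{e+a}+T_{e-a}]\qquad(a\neq0,\ h(a)=0,\ h(e)=1).
\end{equation}
Write $(m,D)$ for the operator $w\mapsto mw+D(w)$, where $D$ is a
derivation. Then
$$
[(m,D),(m',D')]=(m'',[D,D']),\qquad m''=[m,m']+D(m')-D'(m).
$$
For $h(p)=0$ let $\rho_p$ be the automorphism $y_q\mapsto y_{p+q}$ of $R_h$,
and for $h(p)=1$ let it be $y_q\mapsto y_{p-q}$. Each operator $T=(m,D)$
above has the following two properties: $D$ commutes with all $\rho_p$, and
$D(y_p)=[y_p,\rho_p(m)]$. They pass to sums and commutators, because
$$
[D,D'](y_p)=\bigl[y_p,\,[\rho_pm,\rho_pm']+D\rho_pm'-D'\rho_pm\bigr]
=[y_p,\rho_p(m'')].
$$
So it is enough to compare the components $m''$ of the two sides of
\eqref{braid}. With $c$ running over $\pm a$, they are
\begin{align*}
&\sum_c\bigl([y_c,y_e]+[y_e,y_{e+c}]-[y_c,y_{e+c}]\bigr)
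&&\text{on the left,}\\
&\sum_c\bigl([y_e,y_{e+c}]+[y_{e+c},y_c]-[y_e,y_{-c}]\bigr)
&&\text{on the right.}
\end{align*}
These are equal, which proves \eqref{braid}.

The group $V(\Lambda)/\Sh(\Lambda)$ is a direct sum indexed by the unordered
bases $\{\pm b_1,\dots,\pm b_n\}$. Each summand is the group of multilinear
words in $n$ letters modulo shuffle products. It is free abelian, with basis
the words beginning with $b_1$, and its dual is the multilinear part of the
free Lie ring (see \cite{Re}). It is therefore enough to show that
$I\bigl((v)-p_hI(v)\bigr)$ pairs to zero with every multilinear Lie monomial
$\beta$ in $b_1,\dots,b_n$. Put $\Psi_\beta(w)=\langle\beta,I(w)\rangle$ and
$P=\beta(T_{b_1},\dots,T_{b_n})$. By \eqref{coef}, for an $h$-basis $w$ the
integer $\Psi_\beta(w)$ is the coefficient of $y_w$ in $P1\in R_h$.

If some $|h(b_i)|\geqslant2$, then $P=0$ on $R_h$. Otherwise we may change
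signs so that all $h(b_i)\in\{0,1\}$, and at least one of them is $1$. By
\eqref{braid} the operators $T_a$ with $h(a)=0$ normalize the Lie ring
generated by the $T_e$ with $h(e)=1$, and raise degrees in it by one. So in
either case there is a finite expression
$$
P=\sum_{h(e_1)=\cdots=h(e_n)=1}\kappa(e)\,T_{e_1}\cdots T_{e_n}
\qquad\text{on }R_h.
$$
Modulo the letters of level $0$ we have $T_{e_1}\cdots T_{e_n}1=y_e$. Hence
$\kappa(e)=\Psi_\beta(e)$ whenever $e$ is a basis. Only bases $e$ contribute
to the coefficient of $y_v$ in $P1$, and by \eqref{pI} this coefficient is
$\Psi_\beta(p_hI(v))$. Thus $\Psi_\beta(v)=\Psi_\beta(p_hI(v))$, as required.
\end{proof}

\begin{lem}\label{selfdual}
For $v\in\B(\Lambda)$ we have $\delta I(v)=I(v^\vee)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Put $s=v^\vee$ and
$w_i=v_i-v_{i-1}$. Collecting the terms of \eqref{I} by their first letter,
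$$
I(v)=\sum_{i=1}^n[\,w_i\,|\,I(v^{(i)})\,]
-\sum_{i=2}^n[\,w_i\,|\,I(v^{(i-1)})\,].
$$
Fix $i$ and $j\in\{i,i-1\}$ with $j\geqslant1$, and put $l=n+1-i$. Let
$\Lambda_j=\ker v_j^*$ be the lattice generated by $v^{(j)}$. We have
$\Lambda=\Z w_i\oplus\Lambda_j$, which identifies $\Lambda_j^*$ with
$w_i^\perp$. For a basis $e$ of $\Lambda_j$, the dual basis of $(w_i,e)$ is
$(\pm v_j^*,e^*)$.

The successive differences of $(0,v^{(j)})$ are congruent modulo $w_i$ to
$w_1,\dots,w_n$ with $w_i$ omitted. By \eqref{dual} it follows that
$(v^{(j)})^\vee=s^{(l)}$ for both values of $j$. Again by \eqref{dual},
$v_i^*=s_l-s_{l-1}$ and $v_{i-1}^*=s_{l+1}-s_l$. The induction hypothesis
for $\Lambda_j$ now gives
$$
\delta I(v)=\sum_{l=1}^n[\,s_l-s_{l-1}\,|\,I(s^{(l)})\,]
-\sum_{l=1}^{n-1}[\,s_{l+1}-s_l\,|\,I(s^{(l)})\,],
$$
which is $I(s)$.
\end{proof}

\begin{lem}\label{common}
\begin{enumerate}
\item Let $v$ be an $h$-basis and let $e$ be a basis occurring in $p_hI(v)$.
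Then each $v_j$ is an alternating sum of $e$.
\item If $z$ is an alternating sum of a basis $e$, then $e^\vee$ is a
$z$-basis.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{pI} all $h(e_i)=1$, and $y_v$ occurs in
$T_{e_1}\cdots T_{e_n}1\in R_h$. We show by descending induction on $m$ that
the label of every letter in $T_{e_m}\cdots T_{e_n}1$ is an alternating sum
of $e$ with indices at least $m$. Such a sum has level $0$ if it has an even
number of terms, and level $1$ otherwise. The letter inserted by $T_{e_m}$
has label $e_m$, or $p+e_m$ for an earlier label $p$ of level $0$, or
$p-e_m$ for an earlier label $p$ of level $1$. The earlier labels only use
indices larger than $m$, so in all three cases we get an alternating sum.

(2) Let $z=e_{i_1}-e_{i_2}+\cdots\pm e_{i_l}$ with $i_1>\cdots>i_l$. Then
$z\neq0$. The $i$-th member of $e^\vee$ is $1$ on the $e_j$ with $j>n-i$ and
$0$ on the others. Its value on $z$ is therefore an initial partial sum of
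$1-1+1-\cdots$, which is $0$ or $1$.
\end{proof}

\section{Proofs of theorem \ref{complete} and of the corollaries}\label{rest}

\begin{proof}[Proof of theorem \ref{complete}]
Let $z$ be an alternating sum of every basis occurring in $r$, and let
$\Psi$ be a solution. By lemma \ref{selfdual} the element $r^\vee$ is a
functional equation, and by lemma \ref{common}(2) it is a combination of
$z$-bases. By theorem \ref{main} we may apply proposition \ref{local} to
$\Psi^\vee$. It gives $\Psi(r)=\Psi^\vee(r^\vee)=0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{series}]
Put $\Psi(v)=f(v^*)$. By \eqref{dual} and \eqref{fg}, $\Psi^\vee(s)=g(s)$
for $s\in\B(\Lambda^*)$. So \eqref{P} for $\Psi^\vee$ is the system
\eqref{tree}. By proposition \ref{compare}(1), \eqref{P} for $\Psi$ is
\eqref{LP}. The two are equivalent by theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of corollary \ref{fourier}]
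Let $\Psi$ be the mould of proposition \ref{compare}(2). The groups
$\Hom(\Lambda,\Z/N)$ and $\Hom(\Lambda^*,\Z/N)$ are in duality. By
\eqref{dual}, for any basis $v$ and $s=v^\vee$ their pairing is
$$
\langle\chi,\chi'\rangle=\sum_{j=1}^n\chi(v_j-v_{j-1})\,\chi'(s_{n+1-j}).
$$
Let $\mathcal F$ be the Fourier transform,
$(\mathcal F\phi)(\chi')=\sum_\chi\phi(\chi)\zeta^{\langle\chi,\chi'\rangle}$.
It is linear and does not depend on a basis. Hence by theorem \ref{main} the
mould $\mathcal F\circ\Psi^\vee$ satisfies \eqref{P}. By the formula for the
pairing, its value at $s$ is the function
$\chi'\mapsto\widehat\psi(\chi'(s))$. Lemma \ref{alternal} shows that
$\widehat\psi$ vanishes on shuffle products, so it defines a Lie polynomial
by Ree's theorem \cite{Re}. Proposition \ref{compare}(2), applied to
$\Lambda^*$, shows that it is a diagonal solution.
\end{proof}

\begin{thebibliography}{CRR}
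\bibitem[A]{A} K.~Aoki, {\it The decomposition relations alone present the
Goncharov Lie coalgebra}, arXiv:2609.02307.
\bibitem[B]{B} F.~Brown, {\it Depth-graded motivic multiple zeta values},
Compos. Math. {\bf 157} (2021), 529--572.
\bibitem[CRR]{CRR} S.~Charlton, D.~Radchenko and D.~Rudenko, {\it Multiple
polylogarithms and the Steinberg module}, preprint, 2025.
\bibitem[Dr]{Dr} V.~G.~Drinfel'd, {\it On quasitriangular quasi-Hopf
algebras and on a group that is closely connected with
$\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$}, Leningrad Math. J. {\bf 2}
(1991), 829--860.
\bibitem[Ec]{Ec} J.~Ecalle, {\it The flexion structure and dimorphy: flexion
units, singulators, generators, and the enumeration of multizeta
irreducibles}, in Asymptotics in dynamics, geometry and PDEs; generalized
Borel summation, Vol.~II, Ed. Norm., Pisa, 2011, 27--211.
\bibitem[En]{En} B.~Enriquez, {\it Quasi-reflection algebras and cyclotomic
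associators}, Selecta Math. (N.S.) {\bf 13} (2007), 391--463.
\bibitem[F11]{F11} H.~Furusho, {\it Double shuffle relation for
associators}, Ann. of Math. (2) {\bf 174} (2011), 341--360.
\bibitem[F22]{F22} H.~Furusho, {\it The pentagon equation and the confluence
relations}, Amer. J. Math. {\bf 144} (2022); arXiv:1809.00789.
\bibitem[FHK]{FHK} H.~Furusho, M.~Hirose and N.~Komiyama, {\it Associators
in mould theory}, preprint, 2023.
\bibitem[G01]{G} A.~B.~Goncharov, {\it The dihedral Lie algebras and Galois
symmetries of $\pi_1^{(l)}(\mathbf P^1-(\{0,\infty\}\cup\mu_N))$}, Duke
Math. J. {\bf 110} (2001), 397--487.
\bibitem[G05]{G05} A.~B.~Goncharov, {\it Galois symmetries of fundamental
groupoids and noncommutative geometry}, Duke Math. J. {\bf 128} (2005),
209--284.
\bibitem[HS]{HS} M.~Hirose and N.~Sato, {\it Iterated integrals on
$\mathbf P^1\setminus\{0,1,\infty,z\}$ and a class of relations among
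multiple zeta values}, Adv. Math. {\bf 348} (2019), 163--182.
\bibitem[IKZ]{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier, {\it Derivation and
double shuffle relations for multiple zeta values}, Compos. Math. {\bf 142}
(2006), 307--338.
\bibitem[KRS]{KRS} A.~Kupers, D.~Rudenko and I.~Sierra, {\it The Goncharov
Lie coalgebra of a field}, arXiv:2606.23863.
\bibitem[O]{O} OpenAI, {\it The Deligne--Drinfeld conjecture}, preprint,
2026, github.com/openai/math.
\bibitem[R]{R} G.~Racinet, {\it Doubles m\'elanges des polylogarithmes
multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES {\bf 95} (2002),
185--231.
\bibitem[Re]{Re} C.~Reutenauer, {\it Free Lie algebras}, Oxford University
Press, 1993.
\bibitem[S]{S} L.~Schneps, {\it ARI, GARI, Zig and Zag: an introduction to
Ecalle's theory of multiple zeta values}, arXiv:1507.01534.
\bibitem[W]{W} T.~Willwacher, {\it The Deligne--Drinfeld conjecture after
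OpenAI}, arXiv:2610.15592.
\end{thebibliography}

\end{document}
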